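\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hu}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\Ne}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\Nb}{N_{[\,]}}

\begin{document}

\title{Bracketing the Convex Hulls of Vapnik-Chervonenkis Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the bracketing entropy of the convex hull of a Vapnik-Chervonenkis
(VC) class under an arbitrary probability measure. The leading term is the
Ball-Pajor bound for metric entropy times a power of a logarithm, and that
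power is sharp. The bracketing entropy of the class itself, which may be
arbitrarily large, enters only through a second term. The logarithm
disappears when the dual exponent of the class does not exceed its covering
exponent. In particular, for every $p<\infty$ the convex hull of the
half-spaces of $\R^d$ has worst-case $L_p$ bracketing entropy of exact order
$\eps^{-2d/(d+1)}$. This extends the classical theorem on monotone functions
to every dimension, and yields uniform laws for dependent samples with no
logarithmic loss.
\end{abstract}

\section{Introduction}

Fix a probability space $(\X,\mathcal S,\mu)$ and a collection $\C$ of
measurable sets. The convex hull $\Hu(\C)$ is the smallest family of functions
that contains all finite convex combinations of the indicators $I_C$,
$C\in\C$, and is closed under pointwise limits of sequences. Such families
arise in mixture models, in boosting, and as neural networks with one hidden
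layer of unbounded width.

For measurable $g\le h$, the bracket $[g,h]$ consists of the functions lying
between $g$ and $h$ at every point, and its size in $L_p$ is $\|h-g\|_p$. Let
$\Nb(\eps,\F,L_p)$ be the number of brackets of size at most $\eps$ required
to cover a family $\F$. Its logarithm is the bracketing entropy of $\F$.
Identifying sets with their indicators, we put
\[
\beta(\delta)\ =\ 1+\log \Nb(\delta,\C,L_1).
\]
Adams and Nobel \cite{AN} proved that $\beta$ is finite for every separable VC
class, and deduced uniform laws of large numbers under ergodic sampling.
Van Handel \cite{vH} showed that $\beta$ may nevertheless grow arbitrarily
fast. Finiteness passes from $\C$ to $\Hu(\C)$ by averaging brackets, but the
resulting bound is very poor. Our aim is to find the correct order.

We use two measures of the complexity of $\C$. Let $N(\delta)$ be the least
number of members of $\C$ such that every $C\in\C$ satisfies
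$\mu(C\triangle D)\le\delta$ for one of them, $D$. Let $J(m)$ be the largest
number of non-empty cells in the join of $m$ members of $\C$. Our assumptions
are
\begin{align}
N(\delta)\ &\le\ A\,\delta^{-v} && (0<\delta\le1), \label{cover}\\
J(m)\ &\le\ B\,m^{u} && (m\ge1). \label{dual}
\end{align}
Every VC class satisfies both, with constants that do not depend on $\mu$.
One may take for $v$ any upper bound on the VC dimension \cite{Haussler}, and
for $u$ the dual VC dimension \cite{Assouad}. Throughout, $K$ and $c$ are
positive constants that may change from line to line and depend only on
$A,B,u,v$ and $p$.

Under (\ref{cover}), the $L_2$ metric entropy of $\Hu(\C)$ is at most
$K\eps^{-2v/(v+1)}$. This goes back to Dudley \cite{Dudley}, and in sharp form
to Ball and Pajor \cite{BP}; see Theorem 2.6.9 of \cite{VW}. Our principal
result is the counterpart for brackets.

\begin{thm}\label{General}
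If (\ref{cover}) and (\ref{dual}) hold with $v>1$, then for $0<\eps\le c$,
\[
\log\Nb(\eps,\Hu(\C),L_2)\ \le\
K\Big(\frac{\log(1/\eps)}{\eps^{2}}\Big)^{v/(v+1)}
+\ \frac{K\log(1/\eps)}{\eps}\,\beta(c\eps^2).
\]
\end{thm}

As $2v/(v+1)>1$, the first term dominates whenever $\C$ has polynomial
bracketing numbers, whatever their exponent. Much faster growth is still
harmless for many purposes. If $\beta(\delta)=O(\delta^{-a})$ with $a<1/2$,
then the bracketing integral of the hull, which appears in the central limit
theorem of Ossiander \cite{Oss}, is finite. When the two exponents agree, the
logarithm can be removed from the leading term, in every $L_p$.

\begin{thm}\label{NoLog}
Suppose that (\ref{cover}) and (\ref{dual}) hold with $u=v>1$, and let
$1\le p<\infty$. Then for $0<\eps\le c$,
\[
\log\Nb(\eps,\Hu(\C),L_p)\ \le\
K\eps^{-2v/(v+1)}+\frac{K\log^2(1/\eps)}{\eps}\,\beta(c\eps^p).
\]
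\end{thm}

Let $\Hu_d$ be the convex hull of the open and closed half-spaces of $\R^d$,
among which we count $\emptyset$ and $\R^d$. It contains every average of
ridge functions $x\mapsto\phi(\langle\theta,x\rangle)$ with
$\phi:\R\to[0,1]$ monotone. The directions and profiles may differ from term
to term.

\begin{thm}\label{Half}
Let $d\ge2$ and $1\le p<\infty$. There are constants $c,K>0$, depending only
on $d$ and $p$, such that for $0<\eps\le c$,
\[
c\,\eps^{-2d/(d+1)}\ \le\ \sup_\mu\,\log\Nb(\eps,\Hu_d,L_p(\mu))\ \le\
K\eps^{-2d/(d+1)},
\]
where the supremum is over all Borel probability measures on $\R^d$.
\end{thm}

For $d=1$ the corresponding statement is the bound $K/\eps$ for monotone
functions, due to Birman and Solomjak and to van de Geer (Theorem 2.7.5 of
\cite{VW}). The next result shows that Theorem \ref{General} cannot be
improved in the same way. Its logarithm, its dual hypothesis, and its second
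term are all needed.

\begin{thm}\label{Sharp}
\begin{enumerate}
\item[(a)] For each $v>1$ there are constants $A,B,u$ with the following
property. For a sequence of values $\eps\to0$, there is a family $\C$
satisfying (\ref{cover}) and (\ref{dual}), with $\beta\le K\log(1/\eps)$, for
which
\[
\log\Nb(\eps,\Hu(\C),L_1)\ \ge\ c\,\big(\eps^{-2}\log(1/\eps)\big)^{v/(v+1)}.
\]
\item[(b)] If (\ref{dual}) is not required, the lower bound in (a) may be
replaced by $c\,\eps^{-v}$.
\item[(c)] For $\eps\le1/8$ and each prime $q\ge\eps^{-2}$ there is a family
satisfying (\ref{cover}) and (\ref{dual}) with $u=v=2$, $A=12$ and $B=2$, for
which $\beta\le K\log q$ and
$\log\Nb(\eps,\Hu(\C),L_2)\ge c\,\eps^{-1}\log q$.
\end{enumerate}
\end{thm}

Brackets for convex hulls have been studied for particular classes, such as
the orthants \cite{Gao}, but we know of no earlier general bound of
Ball-Pajor type. For half-spaces and the uniform distribution on a ball, the
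$L_2$ metric entropy was determined by Siegel and Xu \cite{SX}, and our lower
bound in Theorem \ref{Half} rests on theirs. The exponent in the upper bound
is not new in itself. By the discrepancy theorem of Matou\v{s}ek \cite{Mat95},
each function in $\Hu_d$ is uniformly within $\eps$ of an average of
$O(\eps^{-2d/(d+1)})$ half-spaces (see also \cite{MSX}). Bracketing these one
at a time gives Theorem \ref{Half} with an extra factor of $\log(1/\eps)$. The
contribution of Theorems \ref{NoLog} and \ref{Half} is to remove that factor,
for every measure.

The proofs decompose a convex combination along successively finer nets of
$\C$, as is customary for metric entropy. A bracket, however, needs an error
bound that holds at every point and that can be read off from a short
description of the function. We obtain bounds of this kind in terms of the
local mass of the symmetric differences at each scale. For Theorem
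\ref{NoLog} we alternate between halving the list of sets and describing the
survivors more accurately, so that each set costs a bounded number of bits on
average. The halving step uses the chaining argument of \cite{Mat95} and the
partial coloring theorem of Lovett and Meka \cite{LM}. Discrepancy bounds that
depend on the size of a set, as ours does, were obtained earlier by Ezra
\cite{Ezra}.

\subsection{Overview}

Section \ref{Fam} derives Theorem \ref{Half} and treats the hulls of VC major
and VC graph families. Section \ref{ULLN} gives a uniform law for dependent
samples. Theorems \ref{General}, \ref{NoLog} and \ref{Sharp} are proved in
Section \ref{Proofs}.

\section{Bracketing of Hulls of Sets and Functions}\label{Fam}

We make two preliminary observations. First, a finite union of brackets is
closed under pointwise limits of sequences, so it always suffices to cover the
finite convex combinations. Second, a combination with signed coefficients of
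total absolute value at most one is a difference of two members of
$\Hu(\C\cup\{\emptyset\})$. Our upper bounds therefore hold for the symmetric
hull as well.

We will need the packing lemma of Haussler \cite{Haussler} in the form of
Lemma 5.14 of \cite{Mat99}. Let $v>1$, and let $\V$ be a family of subsets of
an $n$-point set that has at most $Bm^v$ traces on any $m$ points. Then a
subfamily whose pairwise symmetric differences have more than $\rho$ elements,
where $0<\rho\le n$, has at most $K(n/\rho)^v$ members.

\subsection{Half-Spaces}

\noindent{\bf Proof of Theorem \ref{Half}:}
Half-spaces have $O(m^d)$ traces on $m$ points, and $m$ half-spaces have a
join with $O(m^d)$ cells. Thus (\ref{dual}) holds with $u=d$. Applying the
packing lemma to a large sample from $\mu$ gives (\ref{cover}) with $v=d$.

It is known that $\beta(\delta)=O(\log(2/\delta))$ uniformly in $\mu$
\cite{DGM}; we recall the argument. Write $\hat x=(x,1)$. Given a list of at
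most $d+1$ vectors $a_i\in\R^{d+1}$, let $Z$ be the set of $x$ for which the
numbers $\langle a_i,\hat x\rangle$ include both a positive and a negative
value. The sets $Z$ form a VC class, so by \cite{HW} there is a set $P$ of
$m=O(\delta^{-1}\log(2/\delta))$ points that meets every $Z$ with
$\mu(Z)>\delta$.

The hyperplanes $\hat x^{\perp}$, $x\in P$, together with the coordinate
hyperplanes, cut $\R^{d+1}$ into pointed cones having $O(m^d)$ extreme rays in
all. By Carath\'eodory's theorem, each $a\ne0$ is a combination, with positive
coefficients, of at most $d+1$ extreme rays of one cone. The set $Z$ of this
list misses $P$, so $\mu(Z)\le\delta$. Outside $Z$ the list determines the
sign of $\langle a,\hat x\rangle$. Hence $O(m^{d(d+1)})$ brackets of size
$\delta$ cover all half-spaces.

The upper bound now follows from Theorem \ref{NoLog}, since
$\alpha=2d/(d+1)>1$.

For the lower bound let $\mu$ be uniform on the unit ball. Siegel and Xu
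\cite{SX} show that the symmetric hull of the half-spaces has $L_2$ metric
entropy at least $c\eps^{-\alpha}$. The same then holds for $\Hu_d$. As
$\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$, the intersection of an $L_1$ bracket
of size $\lambda^{-2}\eps$ and an $L_4$ bracket of size $\lambda\eps$ has
$L_2$ diameter at most $\eps$. By the upper bound for $p=4$,
\[
c\,\eps^{-\alpha}\ \le\ \log\Nb(\lambda^{-2}\eps,\Hu_d,L_1)
+K\lambda^{-\alpha}\eps^{-\alpha}.
\]
Taking $\lambda$ to be a large constant proves the lower bound for $p=1$, and
hence for every $p$.

\subsection{VC Major and VC Graph Families}

Let $\F$ be a family of measurable functions $f:\X\to[0,1]$, and define
$\Hu(\F)$ in the same way as $\Hu(\C)$. Suppose first that every level set
$\{f>s\}$ belongs to a VC class $\C$. Each $f$ is then a uniform limit of
averages of level sets. Thus $\Hu(\F)\subseteq\Hu(\C)$, and Theorems
\ref{General} and \ref{NoLog} apply directly. For VC graph families we have
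the following.

\begin{prop}
Suppose that the sets $G_f=\{(x,s):0\le s<f(x)\}$, $f\in\F$, form a class of
VC dimension at most $v$, where $v\ge2$. Then $\log\Nb(\eps,\Hu(\F),L_2)$
satisfies the bound of Theorem \ref{General} with
$\beta(\delta)=1+\log\Nb(\delta,\F,L_1)$.
\end{prop}

\noindent{\bf Proof:}
Equip $\X\times[0,1]$ with the product of $\mu$ and Lebesgue measure. An $L_1$
bracket for $\F$ gives one of no greater size for the graphs, so Theorem
\ref{General} covers the hull of the graphs by the stated number of brackets
$[g,h]$. We may take $0\le g\le h\le1$. Integration over $s$ sends
$\sum_ia_iI_{G_{f_i}}$ to $\sum_ia_if_i$. It sends each bracket to a bracket
on $\X$ whose size is no greater, by Jensen's inequality.

\section{Uniform Laws of Large Numbers}\label{ULLN}

Let $X_1,X_2,\ldots$ be a stationary process in $\R^d$ with marginal $\mu$ and
empirical measure $\mu_n$. Ergodicity alone gives no rate of convergence, even
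for one function. Brackets, however, turn an inequality for single functions
into a uniform one, without symmetrization or coupling. Suppose that for some
$\gamma>0$, every measurable $g:\R^d\to[0,1]$ satisfies
\begin{equation}\label{bern}
\Pb\big(|\mu_ng-\mu g|>\tfrac12\mu g+t\big)\ \le\ 2e^{-\gamma nt}
\qquad(t>0).
\end{equation}
This holds for independent samples. By the Bernstein inequality of Paulin
\cite{Paulin}, it also holds for reversible Markov chains with a spectral gap,
with $\gamma$ proportional to the gap. Such chains need not be absolutely
regular. Write $\|\cdot\|_{(n)}$ for the norm of $L_2(\mu_n)$.

\begin{cor}
Let $d\ge2$, assume (\ref{bern}), and put
$\eps_n=(\gamma n)^{-(d+1)/(4d+2)}$. Outside an event of probability at most
$\exp(-\gamma n\eps_n^2)$, all $f,f'\in\Hu_d$ satisfy
\[
\tfrac12\|f-f'\|_2-K\eps_n\ \le\ \|f-f'\|_{(n)}\ \le\ 2\|f-f'\|_2+K\eps_n,
\]
where $K$ depends only on $d$.
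\end{cor}

\noindent{\bf Proof:}
We may assume that $\eps_n$ is small. Note that
$\eps_n^{-2d/(d+1)}=\gamma n\eps_n^2$. Theorem \ref{Half} therefore provides
$\exp(K\gamma n\eps_n^2)$ brackets $[g_i,h_i]$ of size $\eps_n$ in $L_2$, with
values in $[0,1]$. Apply (\ref{bern}) to all the functions $(g_i-g_j)^2$ and
$(h_i-g_i)^2$, with $t$ a large multiple of $\eps_n^2$. Outside an event of
the stated probability, the asserted inequalities hold for each pair
$g_i,g_j$, and $\|h_i-g_i\|_{(n)}\le K\eps_n$ for each $i$. Every $f$ is then
within $K\eps_n$ of some $g_i$ in both norms, and the triangle inequality
completes the proof.

\section{Proof of the Main Theorems}\label{Proofs}

Let $\eps$ be small and write $\ell=\log(1/\eps)$. To prove an upper bound we
assign to each finite convex combination $f$ a center $\varphi$ and a radius
$w$, both measurable functions, such that
\[
|f-\varphi|\le w\ \mbox{ everywhere on }\X,\qquad \|w\|_p\le K\eps .
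\]
The number of pairs $(\varphi,w)$ that occur bounds
$\Nb(2K\eps,\Hu(\C),L_p)$, and the theorem follows on rescaling $\eps$. We may
assume that $\beta$ is finite at the scale in question. We use repeatedly that
the number of multisets of at most $n$ items from a list of $M$ is
\begin{equation}\label{multi}
\binom{M+n}{n}\ \le\ \big(e(1+M/n)\big)^n .
\end{equation}

\subsection{Majorants}

The following lemma is the only place where brackets for $\C$ are used.

\begin{lem}\label{Major}
Assume (\ref{dual}), and let $\eta>0$. There is a family $\G$ of non-negative
measurable functions, with $\log|\G|\le K\eps^{-1}\ell\,\beta(\eta)$, that has
the following property. Let $m=\sum_ia_iI_{C_i\triangle D_i}$ be a finite sum
in which $a_i\ge0$, $\sum_ia_i\le1$, $C_i,D_i\in\C$ and
$\mu(C_i\triangle D_i)\le\delta$. Then some $g\in\G$ satisfies
\[
m\le g+\eps\ \mbox{ everywhere},\qquad
\|g\|_r\le2(\delta+2\eta)^{1/r}\ \mbox{ for all } r\ge1 .
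\]
\end{lem}

\noindent{\bf Proof:}
By adding a pair with $C_i=D_i$ we may assume that $(a_i)$ is a probability
vector. Draw $k$ indices from it independently, and let $\hat m$ be the
average of the corresponding indicators. The sets
$\{i:x\in C_i\triangle D_i\}$, $x\in\X$, have at most $J(4k)$ traces on $2k$
indices. The relative deviation inequality of Vapnik and Chervonenkis
\cite{AST} gives
\[
\Pb\big(m(x)-\hat m(x)>\sqrt{\eps\,m(x)}\ \mbox{ for some } x\big)\ \le\
4J(4k)\,e^{-\eps k/4}.
\]
This is less than one for $k=\lceil K\eps^{-1}\ell\rceil$. As
$\sqrt{\eps m}\le(m+\eps)/2$, some sample satisfies $m\le2\hat m+\eps$
everywhere.

Fix a minimal cover of $\C$ by $L_1$ brackets of size $\eta$. Replacing
$[g,h]$ by the sets $\{g>0\}$ and $\{h\ge1\}$, we obtain for each $C$ a
bracket $C^l\subseteq C\subseteq C^u$ with $\mu(C^u\setminus C^l)\le\eta$. The
set $(C^u\setminus D^l)\cup(D^u\setminus C^l)$ contains $C\triangle D$. It
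exceeds $C\triangle D$ only within
$(C^u\setminus C^l)\cup(D^u\setminus D^l)$, so its measure is at most
$\delta+2\eta$. Let $g$ be twice the average of the indicators of these $k$
enlarged sets. The norm bound is Minkowski's inequality, and $g$ is determined
by $2k$ brackets.

\subsection{Proof of Theorem \ref{General}}

\noindent{\bf Decomposition.}
Let $j_1$ be the least integer with $2^{-j_1}\le\eps^2$. For $0\le j\le j_1$
let $\Ne_j\subseteq\C$ be a $2^{-j}$-net of cardinality $M_j\le A2^{jv}$, with
$\Ne_0=\{D_0\}$. For $j\ge1$ give each $D\in\Ne_j$ a parent $D^-\in\Ne_{j-1}$
with $\mu(D\triangle D^-)\le2^{1-j}$, and put $h_D=I_D-I_{D^-}$.

Given a finite convex combination $f$, replace each of its sets by a nearest
member of $\Ne_{j_1}$, and follow the parents back to $D_0$. This gives
\[
f\ =\ I_{D_0}+\sum_{j=1}^{j_1}f_j+r,\qquad
f_j=\sum_{D\in\Ne_j}a_j(D)\,h_D,
\]
where each $a_j$ is a probability vector, and $|r|$ is bounded by a function
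$m$ as in Lemma \ref{Major} with $\delta=\eps^2$. Taking $\eta=\eps^2$, we get
$|r|\le g+\eps$ with $\|g\|_2\le4\eps$. The choice of $g$ accounts for the
second term in the theorem.

\medskip\noindent{\bf Rounding one level.}
Fix $j$ and a positive integer $n_j$. Round each number $n_ja_j(D)$ up or
down, independently, to an integer $b(D)$ with the same mean. Define
\[
V(x)=\sum_{D}\min\{1,n_ja_j(D)\}\,|h_D(x)|,\qquad
W(x)=\sum_{D:\,b(D)\ge1}|h_D(x)| .
\]
The sum $\sum_D(b(D)-n_ja_j(D))h_D(x)$ has independent centered terms bounded
by one, and variance at most $V(x)$. The sum $W(x)$ has independent $0$-$1$
terms and mean $V(x)$. Both depend on $x$ only through the vector
$(h_D(x))_D$, which takes at most $J(M_j+M_{j-1})\le\eps^{-K}$ values. By
Bernstein's inequality and a union bound, with probability at least $1/2$ we
have for every $x$
\[
\Big|\sum_D(b(D)-n_ja_j(D))h_D(x)\Big|\le K\big(\sqrt{\ell V(x)}+\ell\big),
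\qquad V(x)\le2W(x)+K\ell .
\]
By Markov's inequality, some such outcome also has $\sum_Db(D)\le4n_j$. Fix
one, and put
\[
\varphi_j=\frac1{n_j}\sum_Db(D)h_D,\qquad
w_j=\frac{K}{n_j}\big(\sqrt{\ell W}+\ell\big).
\]
Then $|f_j-\varphi_j|\le w_j$ everywhere, and both functions are determined by
$b$. At most $\min\{M_j,4n_j\}$ entries of $b$ are non-zero, so
\begin{equation}\label{width}
\|w_j\|_2\ \le\ \frac{K}{n_j}\sqrt{\ell\,2^{-j}\min\{M_j,n_j\}}
+\frac{K\ell}{n_j}.
\end{equation}

\medskip\noindent{\bf Summing the levels.}
Define real numbers $n$ and $j_0$ by $n=2^{j_0v}=(\ell/\eps^2)^{v/(v+1)}$, so
that $\sqrt{\ell\,2^{-j_0}/n}=\eps$. Write $i=|j-j_0|$, which is at most
$K\ell$, and choose $n_j=\lceil n(1+i)^{-3}\rceil$.

For $j\le j_0$, bound the minimum in (\ref{width}) by $M_j$; the first term is
then at most $K\eps(1+i)^32^{-i(v-1)/2}$. For $j>j_0$, bound it by $n_j$; the
first term is then at most $K\eps(1+i)^{3/2}2^{-i/2}$. The second terms add up
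to at most $K\ell^5/n\le K\eps$, because $2v/(v+1)>1$. Hence
$\sum_j\|w_j\|_2\le K\eps$.

Finally, $M_j/n_j\le A2^{iv}(1+i)^3$. By (\ref{multi}), the logarithm of the
number of vectors $b$ at level $j$ is at most $Kn_j(1+i)$, and these bounds
add up to at most $Kn$. The center $I_{D_0}+\sum_j\varphi_j$ and the radius
$g+\eps+\sum_jw_j$ have the required properties.

\subsection{A Halving Lemma}

We use the following theorem of Lovett and Meka \cite{LM}. Let
$y_1,\ldots,y_k\in\R^N$ and $z_0\in[-1,1]^N$, and let
$\lambda_1,\ldots,\lambda_k\ge0$ satisfy
$\sum_j\exp(-\lambda_j^2/16)\le N/16$. Then there is a point $z\in[-1,1]^N$,
with at least half of its coordinates equal to $\pm1$, such that
$|\langle z-z_0,y_j\rangle|\le\lambda_j\|y_j\|_2$ for all $j$. (In \cite{LM}
these coordinates are arbitrarily close to $\pm1$; the form above follows by
compactness.)

\begin{lem}\label{Halve}
Assume (\ref{dual}) with $u=v>1$. Let $h_i=I_{C_i}-I_{D_i}$ for $i\in E$,
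where $C_i,D_i\in\C$ and $|E|\le N$, and put $m=N^{-1}\sum_{i\in E}|h_i|$.
There is a subset $E'\subseteq E$, with $|E'|\le N/2$, such that everywhere on
$\X$
\[
\Big|\frac1N\sum_{i\in E}h_i-\frac2N\sum_{i\in E'}h_i\Big|\ \le\
KN^{-(v+1)/2v}\,\min\{1,N^{1/v}m\}^{1/4}.
\]
\end{lem}

\noindent{\bf Proof:}
Let $\V$ consist of the zero vector and the vectors $(h_i(x))_{i\in E}$,
$x\in\X$. Put $S=N^{1-1/v}$. It suffices to find $z\in\{-1,1\}^E$ such that
\begin{equation}\label{disc}
|\langle z,y\rangle|\ \le\ KS^{1/4}\min\{S,\|y\|_1\}^{1/4}
\qquad(y\in\V),
\end{equation}
for then $E'$ may be taken to be the smaller sign class of $z$. The right side
of (\ref{disc}) increases with $N$, so we may assume that $|E|=N$.

Put $\rho_k=2^{1-k}N$, and let $k_1$ be the first $k$ with $\rho_k<1$. For
$0\le k\le k_1$ let $\V_k$ be a maximal subset of $\V$ that contains $0$ and
has pairwise $\ell_1$ distances greater than $\rho_k$. Then $\V_0=\{0\}$ and
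$\V_{k_1}=\V$. Associate with each $x$ the subset
$\{i:x\in C_i\}\sqcup\{i:x\in D_i\}$ of a $2N$-point set. These subsets have
at most $J(k)$ traces on any $k$ points, and their symmetric differences
dominate the $\ell_1$ distances in $\V$. The packing lemma therefore gives
$|\V_k|\le K2^{kv}$.

For $k\ge1$ and $y\in\V_k$ choose $y^-\in\V_{k-1}$ within distance
$\rho_{k-1}$ of $y$. Let $\Li_k$ consist of the differences $y-y^-$, together
with those $y\in\V_k$ for which $\|y\|_1\le3\rho_k$. Then
$|\Li_k|\le K_12^{kv}$ for a constant $K_1\ge1$, and each member of $\Li_k$
has Euclidean norm at most $\sqrt{6\rho_k}$.

For non-zero $y\in\V$ let $k(y)\ge1$ be the largest $k$ with
$\|y\|_1\le\rho_k$; thus $\rho_{k(y)}<2\|y\|_1$. Starting from
$y\in\V_{k_1}$ and following the chosen predecessors, we reach a member of
$\V_{k(y)}$ within distance $2\rho_{k(y)}$ of $y$. That member belongs to
$\Li_{k(y)}$. Hence $y$ is a sum of one vector from each $\Li_k$ with
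$k(y)\le k\le k_1$.

Let $k_0\ge0$ be the largest integer with
$K_1\sum_{k=1}^{k_0}2^{kv}\le N/32$. Then $cN\le2^{k_0v}\le N$, so
$\rho_{k_0}\le KS$. Assign to the vectors of $\Li_k$ the value $\lambda=0$ if
$k\le k_0$, and $\lambda=K_2\sqrt{k-k_0}$ otherwise. If $K_2$ is a large
enough constant, the condition of Lovett and Meka holds. For $k>k_0$ we have
$\sqrt{(k-k_0)\rho_k}\le K\rho_{k_0}^{1/4}\rho_k^{1/4}$. Thus from any
starting point $z_0$ we obtain a point $z$, with at least half of its
coordinates equal to $\pm1$, such that for all non-zero $y\in\V$
\[
|\langle z-z_0,y\rangle|\ \le\
K\sum_{k\ge\max\{k(y),\,k_0+1\}}\rho_{k_0}^{1/4}\rho_k^{1/4}\ \le\
KS^{1/4}\min\{S,\|y\|_1\}^{1/4}.
\]

Start from $z_0=0$, and repeat this step on the coordinates that are not yet
$\pm1$ until none remain. After $r$ steps at most $2^{-r}N$ coordinates are
left. Restriction does not increase $\|y\|_1$, so the next step contributes at
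most $2^{-r(1-1/v)/4}$ times the bound above. Summing over $r$ gives
(\ref{disc}).

\subsection{Proof of Theorem \ref{NoLog}}

Adding $\emptyset$ to $\C$ changes only the constants, so we assume that it is
present. Let $n$ be the least power of two with $n\ge\eps^{-2v/(v+1)}$. Define
\[
p'=\max\{p,4\},\qquad \kappa=\frac{v-1}{4(v+1)},\qquad
L=\max\{2p',p/\kappa\},
\]
and for $t\ge0$ put $N_t=2^{-t}n$ and $\delta_t=2^{-Lt}n^{-1/v}$. Let $T$ be
the first $t$ with $\delta_t\le\eps^p$. Since $\delta_t\le2^{-Lt}$, we have
\begin{equation}\label{params}
2^T\le2\eps^{-\kappa}\le n,\qquad n^{1/v}\eps\le2\eps^{4\kappa}.
\end{equation}
For each $t\le T$ fix a $\delta_t$-net in $\C$ with at most $An2^{Lvt}$
members, and let $q_t(C)$ be a member of this net nearest to $C$.

\medskip\noindent{\bf First stage.}
Let $f$ be a finite convex combination. By rounding its weights, approximate
it uniformly within $\eps$ by $N^{-1}$ times a sum of at most $N$ indicators,
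where $N\ge n$ is a large power of two. Apply Lemma \ref{Halve} repeatedly,
with $D_i=\emptyset$, until $N$ has been reduced to $n$. The errors form a
geometric series with sum at most $Kn^{-(v+1)/2v}\le K\eps$. We obtain sets
$C_i$, $i\in E_0$, with $|E_0|\le n$ and
\[
\Big|f-\frac1n\sum_{i\in E_0}I_{C_i}\Big|\ \le\ K\eps .
\]
Put $\varphi_0=n^{-1}\sum_{i\in E_0}I_{q_0(C_i)}$.

\medskip\noindent{\bf Subsequent stages.}
Given an index set $E_t$ with $|E_t|\le N_t$, define
\[
r_t=\frac1{N_t}\sum_{i\in E_t}\big(I_{C_i}-I_{q_t(C_i)}\big),\qquad
m_t=\frac1{N_t}\sum_{i\in E_t}I_{C_i\triangle q_t(C_i)} .
\]
If $t<T$, apply Lemma \ref{Halve} to $r_t$ and let $E_{t+1}$ be the resulting
subset. Then
\[
r_t=\varphi_{t+1}+r_{t+1}+e_t,\qquad
\varphi_{t+1}=\frac1{N_{t+1}}\sum_{i\in E_{t+1}}
\big(I_{q_{t+1}(C_i)}-I_{q_t(C_i)}\big),
\]
where $|e_t|\le K2^t\eps\min\{1,n^{1/v}m_t\}^{1/4}$. Our center is
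$\varphi=\varphi_0+\cdots+\varphi_T$, and it satisfies
\begin{equation}\label{total}
|f-\varphi|\ \le\ K\eps+\sum_{t<T}|e_t|+m_T .
\end{equation}

\medskip\noindent{\bf Construction of the radius.}
Lemma \ref{Major}, with $\eta=\eps^p$, gives functions $g_0,\ldots,g_T\in\G$
such that $m_t\le g_t+\eps$. They satisfy $\|g_t\|_1\le6\delta_t$ for $t<T$,
and $\|g_T\|_p\le6\eps$. By (\ref{params}),
\[
|e_t|\ \le\ w_t\ :=\
K2^t\eps\,\big(\min\{1,n^{1/v}g_t\}^{1/4}+\eps^{\kappa}\big).
\]
As $p'\ge4$ and $L\ge2p'$,
\[
\big\|\min\{1,n^{1/v}g_t\}^{1/4}\big\|_p\ \le\
\big(n^{1/v}\|g_t\|_1\big)^{1/p'}\ \le\ K2^{-2t}.
\]
Therefore $\sum_{t<T}\|w_t\|_p\le K\eps(1+2^T\eps^{\kappa})\le K\eps$. In view
of (\ref{total}), the function $w=K\eps+g_T+\sum_{t<T}w_t$ is an admissible
radius.

\medskip\noindent{\bf Counting.}
Each $\varphi_t$ is determined by at most two multisets of at most $N_t$ sets,
drawn from nets of size at most $An2^{Lvt}$. By (\ref{multi}), the logarithm
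of the number of centers is at most $K\sum_t(1+t)2^{-t}n\le Kn$. The radius is
determined by $T+1\le K\ell$ members of $\G$, which contribute at most
$K\eps^{-1}\ell^2\beta(\eps^p)$. This proves the theorem.

\subsection{Proof of Theorem \ref{Sharp}}

Let $M$ be large, and put $\delta=M^{-1/v}$ and $s=\delta M$. Let
$\xi\in\{-1,0,1\}^M$ have independent coordinates, each equal to $1$ with
probability $\delta/2$ and to $-1$ with probability $\delta/2$. Call a set
$\Sigma\subseteq\{-1,1\}^M$ \emph{separated} if any two of its members differ
in at least $M/4$ places, and define
\[
Z_\Sigma(\xi)\ =\ \max_{\sigma\in\Sigma}\langle\sigma,\xi\rangle
-\min_{\sigma\in\Sigma}\langle\sigma,\xi\rangle .
\]

\medskip\noindent{\bf An estimate for one point.}
We claim that if $\Sigma$ is separated and has $t$ members, where
$M\le t\le e^{s/100}$, then
\begin{equation}\label{range}
\Pb\big(Z_\Sigma(\xi)\ge c_0\sqrt{s\log t}\,\big)\ \ge\ 3/4
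\end{equation}
for an absolute constant $c_0>0$ and all large $M$. By Chernoff's bound,
except with probability $t^2e^{-s/32}+e^{-s/3}=o(1)$, the support of $\xi$ has
at most $2s$ elements, and any two members of $\Sigma$ differ in at least
$s/8$ places within it. Condition on such a support, so that only the signs of
$\xi$ remain random.

Talagrand's minoration \cite{Tal} states that for $t$ vectors with entries in
$[-1,1]$ and pairwise Euclidean distances at least $a$, the expected maximum
of their inner products with a random sign vector is at least
$c\min\{a\sqrt{\log t},a^2\}$. Hence the conditional mean of $Z_\Sigma$ is at
least $2c_0\sqrt{s\log t}$. Changing one sign changes $Z_\Sigma$ by at most
$4$. By the bounded differences inequality, $Z_\Sigma$ falls below half its
mean with conditional probability at most $t^{-c}=o(1)$. This proves
(\ref{range}).

\medskip\noindent{\bf From the estimate to brackets.}
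Suppose that each point $x$ of a finite probability space carries a vector
$\xi(x)\in\{-1,0,1\}^M$. Let $\C$ consist of the $2M$ sets
$C_{i,\pm1}=\{x:\xi_i(x)=\pm1\}$. Assume that each of them has measure at most
$\delta$, and that
\begin{equation}\label{good}
\mu\big(Z_\Sigma\ge c_0\sqrt{s\log t}\,\big)\ge1/2
\quad\mbox{for every separated }\Sigma\mbox{ with }|\Sigma|=t .
\end{equation}
At scales $2\delta$ and above, one set is a net for $\C$, and at smaller
scales $2M$ sets suffice. Thus (\ref{cover}) holds with $A=2^{v+1}$. Also
$\beta\le1+\log2M$.

For $\sigma\in\{-1,1\}^M$ the hull contains
\[
f_\sigma(x)\ =\ \frac1M\sum_iI_{C_{i,\sigma_i}}(x)\ =\
\frac{\|\xi(x)\|_1+\langle\sigma,\xi(x)\rangle}{2M}.
\]
Put $\eps=c_0\sqrt{s\log t}/5M$. By (\ref{good}), an $L_1$ bracket of size
$\eps$ cannot contain $f_\sigma$ for $t$ separated values of $\sigma$. The
values of $\sigma$ that it does contain therefore lie in $t$ Hamming balls of
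radius $M/4$, and number at most $t\,2^Me^{-M/8}$. It follows that
\begin{equation}\label{lower}
\log\Nb(\eps,\Hu(\C),L_1)\ \ge\ M/8-\log t\ \ge\ M/9 .
\end{equation}

\medskip\noindent{\bf Parts (a) and (b).}
For (b), let $\mu$ be the law of $\xi$ and take
$t=\lfloor e^{s/100}\rfloor$. Then (\ref{good}) follows from (\ref{range}),
and $\eps$ is of order $\delta$. The right side of (\ref{lower}) is of order
$\eps^{-v}$.

For (a), take $t=M$. Let $\mu$ be uniform on $M^3$ points, and assign to them
independent copies of $\xi$. By (\ref{range}) and Hoeffding's inequality,
(\ref{good}) fails for a given $\Sigma$ with probability at most $e^{-M^3/8}$,
and there are at most $2^{M^2}$ sets $\Sigma$. By Chernoff's bound, every set
in $\C$ has measure at most $\delta$ with probability tending to one.

Fix an integer $k>4v$. The probability that some $k$ of the sets have $k$
points in common is at most $(2M^4\delta^k)^k=o(1)$. If this does not happen,
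no $2k$ of the sets have a full join, and Sauer's lemma gives
$J(m)\le(2m)^{2k}$. A suitable assignment therefore exists. Here $\eps$ is of
order $M^{-(v+1)/2v}\sqrt{\log M}$, so the right side of (\ref{lower}) is of
order $(\eps^{-2}\log(1/\eps))^{v/(v+1)}$.

\medskip\noindent{\bf Part (c).}
Following \cite{AHW,vH}, let $\C$ be the family of lines in a projective plane
of order $q$, with $\mu$ uniform on the points. There are at most $3q^2$
lines, each of measure at most $1/q$, and any two meet in one point. The
assertions about (\ref{cover}), (\ref{dual}) and $\beta$ follow.

If $E$ has measure $a\le1/2$, the number of points of $E$ on a random line has
mean $a(q+1)$ and variance $a(1-a)q$. By Chebyshev's inequality, $E$ contains
at most a fraction $1/q$ of the lines.

Let $k=\lfloor1/8\eps\rfloor$, and consider the averages $f$ of ordered
$k$-tuples of lines. Each has $\|f\|_2\le q^{-1/2}\le\eps$. If an $L_2$
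bracket $[g,h]$ of size $\eps$ contains one of them, then $\|h\|_2\le2\eps$,
so that $E=\{h\ge1/k\}$ has measure at most $1/16$. Every line of every
average in the bracket lies in $E$. The bracket therefore accounts for at most
a fraction $q^{-k}$ of the $k$-tuples, and at least $q^k$ brackets are needed.

\bigskip\noindent{\bf Remark:}
Two questions are left open. The second term of Theorem \ref{General} exceeds
the lower bound of Theorem \ref{Sharp}(c) by a factor of $\log(1/\eps)$. This
factor comes from the sample size in Lemma \ref{Major}, and we do not know
whether it is necessary. Also, both upper bounds use $v>1$ to absorb error
terms of order $\eps^{-1}$ times a power of $\log(1/\eps)$. They do not
determine the order of the entropy for general classes with $v=1$.

\end{document}
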